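# The goodwill problem without shape assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jack, Johnson and Zervos solved a monotone singular control problem for a one-dimensional diffusion under a unimodality hypothesis that allows at most one reflecting barrier. We remove all hypotheses on the shape of the data. The drift, discount rate and running payoff may be merely measurable, and the marginal cost lower semicontinuous and of either sign. The value function is obtained by iterating an explicit running-supremum operator. Every compact set occurs as an action region, and we construct the corresponding controlled process, as a pathwise unique strong solution, for every closed set. We also characterise the optimal strategies, determine exactly when one barrier is optimal, and bound the number of barriers.

## 1. Introduction

A controller pushes a diffusion upwards: $dX=b(X)dt+\sigma(X)dW+dZ$, with $Z$ nondecreasing. The controller earns at rate $h(X)$, pays $k(X)$ per unit of $Z$, and discounts at rate $r(X)$. Write $\mathcal L=\frac12\sigma^2\partial^2+b\partial-r$. For smooth $k$, let $K'=k$ and $q=(h+\mathcal LK)/r$.

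**Known results.** Jack, Johnson and Zervos [JJZ, Theorem 7] prove that either no control or a single reflecting barrier is optimal. They require $C^1$ data, a nonnegative $C^2$ cost $k$, integrability conditions, and three structural hypotheses:

- $q$ is unimodal (their Assumption 5(d));
- an auxiliary diffusion does not explode (Assumption 4);
- $r-b'+br'/r$ is bounded below by a positive constant (Assumption 5(c)).

The other explicit solutions of this problem for general diffusions that I know of also impose conditions leading to one barrier [SLG, A, BE, F]. So does the recent paper [L] on Lévy processes.

Beyond one barrier, the best results concern particular processes. Junca, Moreno-Franco and Pérez [JMP] construct optimal multibarrier strategies for Brownian motion with drift, with $h=0$, constant $r$, and a positive $C^2$ marginal reward satisfying a growth condition. Bodnariu, Engler and Rodosthenous [BER] find two action intervals for Brownian motion with drift and a two-valued discount rate. Band strategies are also classical in dividend problems with jumps [AM, APP], which are not treated here. Optimal stopping of linear diffusions has a theory free of shape assumptions [S, DK, LZ], but I know of no counterpart for singular control.

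**What is new.**

1. Theorem 1 constructs the controlled process attached to an arbitrary closed action region.
2. Theorem 2 gives a formula for the value function with no shape assumption and no free boundary to guess. It covers the model of [JJZ] and, after $x\mapsto -x$, the Brownian models of [JMP, BER].
3. Theorem 3 characterises all optimal strategies and gives existence criteria.
4. Theorem 4 replaces unimodality by a necessary and sufficient condition, and bounds the number of barriers. As a corollary, Assumptions 4 and 5(c) of [JJZ] are superfluous even for their own conclusion.
5. Theorem 5 shows that every compact set is an action region.

**Borrowed ideas.** Representing superharmonic functions by monotone functions, and verifying with differences of convex functions, come from optimal stopping [S, DK, LZ]. Deducing pathwise uniqueness from an ordering and an identity in law follows [LG]. The word "ratchet" is taken from [BF]. At the level of laws, one-way points are the shunts of [IM].

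## 2. Setting and results

### 2.1 The problem

Let $I=(\alpha,\beta)$ be any open interval, and let $W$ be a Brownian motion on a filtered space satisfying the usual conditions. We assume throughout:

**(H)** $\sigma$ is locally Lipschitz and nowhere zero on $I$. The functions $b,r,h,k$ are Borel and locally bounded, with $r>0$, $h\ge0$, and $k$ lower semicontinuous. The payoff $R$ of the uncontrolled diffusion $X^0$ is finite.

A *strategy* from $x\in I$ consists of a stopping time $\zeta$ and adapted càdlàg processes $X,Z$ on $[0,\zeta)$ such that $Z$ is nondecreasing, $X_t,X_{t-}\in I$, and
$$dX=b(X)dt+\sigma(X)dW+dZ,\qquad X_{0-}=x,\quad Z_{0-}=0 .$$
If $\zeta<\infty$ and $X$ stays in a compact subset of $I$ before $\zeta$, then $X_{\zeta-}$ exists, and the controller is deemed to make a final jump to $X_\zeta=\beta$. Thus the process ends only by leaving $I$. The strategy is *non-explosive* if $\zeta=\infty$ a.s.

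Put $\Lambda_t=\int_0^tr(X_s)ds$ and
$$\int_0^te^{-\Lambda}g\circ dZ=\int_0^{t\wedge\zeta}e^{-\Lambda_s}g(X_s)\,dZ^c_s+\sum_{0\le s\le t\wedge\zeta}e^{-\Lambda_s}\int_{X_{s-}}^{X_s}g(y)\,dy,$$
$$\Gamma_t=\int_0^{t\wedge\zeta}e^{-\Lambda_s}h(X_s)\,ds-\int_0^te^{-\Lambda}k\circ dZ .$$
A strategy is *admissible* if $\mathbb E\int_0^Te^{-\Lambda}k^+\circ dZ<\infty$ for all $T<\infty$. Its payoff is $J=\limsup_{T\to\infty}\mathbb E\Gamma_T$. The value $v(x)$ is the supremum of $J$ over admissible strategies.

The *goodwill setting* is the case in which $I=(0,\infty)$, $k\ge0$, $r\ge r_0>0$ and $X^0$ is non-explosive. In [JJZ] only non-explosive strategies are allowed; by Theorems 1 and 2 this does not change $v$. They also assume only that $h/r$ is bounded below. That case reduces to $h\geq 0$, because adding $Cr$ to $h$ adds $C$ to every non-explosive payoff.

### 2.2 Notation

Let $p'=\exp(-\int 2b/\sigma^2)$ and $m(dy)=2\,dy/(\sigma^2p')$. Let $\psi,\phi>0$ be the increasing and decreasing fundamental solutions of $\mathcal Lu=0$ for $X^0$ killed on leaving $I$, normalised by $\psi'\phi-\psi\phi'=p'$. We use the following classical facts [IM; BS, Ch. II].

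- $\phi'<0<\psi'$, and $\gamma:=\psi'/|\phi'|$ is increasing.
- $\phi/\psi\to0$ at $\beta$ and $\psi/\phi\to0$ at $\alpha$. Hence $\phi(x)=\psi(x)\int_x^\beta p'\psi^{-2}$.
- If $X^0$ is non-explosive and $r\ge r_0>0$, then $\phi(\alpha+)=\psi(\beta-)=\infty$.
- The Green formula holds:
$$R(x)=\phi(x)\int_\alpha^x\psi h\,dm+\psi(x)\int_x^\beta\phi h\,dm. \tag{2.1}$$
Hence $R\in C^1$, $R/\psi\to0$ at $\beta$, and $R/\phi\to0$ at $\alpha$.

A function $V$ is *DC* if it is locally a difference of convex functions. For such $V$, the symbol $V'$ always denotes the **right** derivative, and
$$\mu_V:=(rV-h)\,m-d(V'/p').$$
For smooth $V$ this measure is $-(\mathcal LV+h)m$. Note that $\mu_R=0$. A *supersolution* is a DC function $V\ge0$ with $\mu_V\ge0$ and $V'\le k$.

For $O=(c,d)\ni x$ with $[c,d]\subset I$, put
$$\tau_O=\zeta\wedge\inf\{t<\zeta:X_t\notin O\},\qquad X^O_t=X_{t\wedge\tau_O}\wedge d .$$
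This is $X$ stopped on leaving $O$, with its last jump cut off at $d$. Write $Z^O,\Gamma^O$ for the corresponding control and reward. Fix such intervals $O_n\uparrow I$ with $\overline{O}_n\subset O_{n+1}$, and abbreviate to $\tau_n,X^n,Z^n,\Gamma^n$.

### 2.3 Results

A strategy *acts only on* $F$ if $\int_0^\infty 1_{I\setminus F}\circ dZ=0$ a.s. It *respects* a point $a$ if, almost surely, $X_s\ge a$ implies $X_t\ge a$ for all $t\in[s,\zeta)$. For $F$ closed in $I$, an **$F$-ratchet** is a strategy that acts only on $F$ and respects every point of $F$.

The $\emptyset$-ratchet is $X^0$. The $(\alpha,a]$-ratchet is the *barrier strategy* at $a$: jump to $a$ if below it, and then reflect at $a$.

**Theorem 1.** *For every closed $F\subset I$ and every $x\in I$ there is a pathwise unique $F$-ratchet from $x$. It is adapted to the augmented filtration of $W$. If $\sup F<\beta$, it is admissible, and it is non-explosive whenever $X^0$ is.*

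For $u:I\to[0,\infty]$ define
$$Hu(y)=\frac{\psi'(y)u(y)+\psi(y)\,(R'(y)-k(y))}{p'(y)},\qquad
\mathcal Tu(x)=\psi(x)\int_x^\beta\ \sup_{\alpha<y\le z}\big(Hu(y)\big)^+\,\frac{p'(z)}{\psi(z)^2}\,dz .$$

**Theorem 2.** *The iterates $\mathcal T^n0$ increase to the least fixed point $w$ of $\mathcal T$, and*
$$v=R+w=R+\lim_{n\to\infty}\mathcal T^n0 .$$
*Moreover, $v(x)$ is the supremum of the payoffs of ratchets on finite sets.*

*Either $v\equiv\infty$ or $v$ is finite everywhere. In the finite case put*
$$N(z)=\sup_{y\le z}(Hw(y))^+,\qquad A=\{Hw=N\},\qquad S=\operatorname{supp}dN .$$
*Then $v$ is the least supersolution, $\mu_v=dN/\psi$, and $A=\{v'=k\}$ is a closed set containing $S$. Thus $v$ solves $\max\{\mathcal Lv+h,\,v'-k\}=0$ in the sense of measures. If $k$ is continuous, then $v\in C^1$.*

We call $A$ the *action region*. Put
$$f=\frac{R'-k}{|\phi'|},\qquad f^*=\sup_I f^+ .$$

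**Theorem 3.**

(a) *Let $v<\infty$. An admissible strategy is optimal if and only if it acts only on $A$, respects every point of $S$, and satisfies*
$$\liminf_{T\to\infty}\ \liminf_{n\to\infty}\ \mathbb E\big[e^{-\Lambda_{T\wedge\tau_n}}v(X^n_T)\big]=0. \tag{2.2}$$
*In particular, if $A=S$, only the $A$-ratchet can be optimal.*

(b) *Suppose $f^*=\sup_{(\alpha,x_0]}f^+<\infty$ for some $x_0\in I$. Then $v<\infty$, and $v=R+f^*\phi$ on $[x_0,\beta)$. An optimal strategy from $x$ exists if and only if $A$ meets $(\alpha,x]$ or $v/\phi\to0$ at $\alpha$. In that case the ratchet on $A\cap(\alpha,x_0\vee x]$ is optimal.*

(c) *In the goodwill setting, suppose $h/r$ is bounded near $0$ and $R'\le k$ near $\infty$. Then (b) applies and gives an optimal non-explosive strategy from every $x$.*

(d) *In the goodwill setting, suppose $h/r$ is bounded. Then $v<\infty$. An optimal non-explosive strategy exists if and only if $S$ is bounded or*
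$$\int^\infty m\big((\ell(z),z]\big)\,p'(z)\,dz=\infty,\qquad \ell(z)=\max\big(S\cap(0,z]\big). \tag{2.3}$$
*In that case the $S$-ratchet is optimal.*

Outside the cases (b)–(d), I do not give an existence criterion more explicit than (a). Theorem 2 still supplies the value and nearly optimal strategies.

**Theorem 4.** *Let $b,r,h$ be continuous and $k\in C^1$.*

(a) *Doing nothing is optimal for all $x$ if and only if $f^*=0$. The barrier strategy at $a$ is optimal for all $x$ if and only if*
$$\text{(i) } f(a)=f^*,\qquad \text{(ii) } q\le q(a)\text{ on }(\alpha,a],\qquad \text{(iii) }\liminf_{x\downarrow\alpha}\frac{K(x)+q(a)}{\phi(x)}\ge0 .$$

(b) *Let $v<\infty$. Call $a\in I$ a reflection level if it is the left endpoint of a component of $I\setminus A$. At every reflection level, $v(a)=K(a)+q(a)$ and $v''(a+)=k'(a)$. Suppose $I$ splits into finitely many intervals, with $q$ nondecreasing on $n$ of them and nonincreasing on the others. Then there are at most $n$ reflection levels.*

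Condition (iii) is automatic in [JJZ], where $K\ge0$ and $\phi(0+)=\infty$.

**Theorem 5.** *Let $F\subset I$ be nonempty and compact.*

(a) *For any $b,\sigma,r,h$ as in (H), there is a cost $k$ for which $A=S=F$. It can be chosen continuous if $F$ has no isolated points, and nonnegative if $R'>0$ on $F$.*

(b) *Let $I=(0,\infty)$, $dX^0=X^0dW$ and $r=k=1$. If $F$ is the closure of its interior, there is a positive, strictly increasing $h\in C^\infty$ of linear growth for which $A=S=F$.*

*In both cases the $F$-ratchet is the unique optimal strategy.*

The data in (b) satisfy every assumption of [JJZ] other than unimodality. For example, let $F$ be a translate of the Cantor set together with its gaps of even generation. Between any two bounded waiting intervals there is then a third, so the optimal process cannot be built by running through the bands one after another.

## 3. Preliminaries

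We use two standard results.

The first is that an SDE with Lipschitz coefficients, reflected at a point, has a pathwise unique strong solution [T].

The second is the Meyer–Itô formula [P, Ch. IV, §7], which we apply to $-X$ so that right derivatives appear. Let $X$ be a semimartingale with locally summable jumps, put $\hat X=X-\sum\Delta X$, and let $V$ be DC. Then
$$V(X_t)=V(X_{0-})+\int_0^tV'(X)\,d\hat X+\sum_{s\le t}\Delta V(X_s)+\tfrac12\int L^a_t\,V''(da).$$
The local time $L^a$ is continuous and nondecreasing, starts at $0$, and grows only when $X=a$. It satisfies the occupation formula $\int g(a)L_t^a\,da=\int_0^tg(X)\,d[X]^c$.

**Natural scale.** The function $p'$ is positive and locally Lipschitz. Applying the formula to $p$ gives $dp(X)=(p'\sigma)(X)dW+p'\circ dZ$, and applying it to $p^{-1}$ reverses this. So $X\mapsto p(X)$ is a payoff-preserving bijection onto the strategies of the problem with zero drift, volatility $(p'\sigma)\circ p^{-1}$ and cost $(k/p')\circ p^{-1}$. It preserves (H) and the hypotheses of Theorem 4, and it carries each object of Section 2 to its counterpart. **From now on $b=0$ and $p'=1$.**

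With $L^a$ denoting the local time of $X^O$, we have
$$V(X^O_t)=V(x)+\int_0^{t\wedge\tau_O}(V'\sigma)(X)\,dW+\int_0^tV'\circ dZ^O+\tfrac12\int L^a_t\,V''(da), \tag{3.1}$$
$$\tfrac12\int g(a)L^a_t\,m(da)=\int_0^{t\wedge\tau_O}g(X_s)\,ds. \tag{3.2}$$
Taking $V(y)=(y-c)^2$, $y$ and $(y-a)^+$ shows that $\mathbb E\tau_O$, $\mathbb EZ^O_\infty$ and $\sup_a\mathbb EL^a_\infty$ are finite. Hence all terms of (3.1) are integrable, including at $t=\infty$, and the stochastic integral has mean zero. Since there are no downward jumps, $X^O_{\tau_O}\in\{c,d\}$.

Let $T_a=\inf\{t<\zeta:X_t\ge a\}$. After $T_a$ we have $X_t-a\ge\int_{T_a}^t\sigma(X)dW$, and this integral is a Brownian motion run by a strictly increasing clock. Therefore, a.s. on $\{T_a<\zeta\}$,
$$X_s>a\ \text{ at times } s>T_a \text{ arbitrarily close to } T_a. \tag{3.3}$$

**Lemma 6.** (a) *The set of points respected by a strategy is closed in $I$.*

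(b) *If $a$ is respected, then $L^a\equiv0$ for every $O$. Conversely, if $L^a\equiv0$ for every $O_n$, then $a$ is respected.*

*Proof.* (a) Let $a_j\to a$ be respected points, and let $T_a<t<\zeta$. By (3.3), $X_s>a$ for some $s<t$. So $X_t\ge a_j$ for large $j$, and hence $X_t\ge a$.

(b) Use (3.1) with $V(y)=(y-a)^-$, for which $V'=-1_{(-\infty,a)}$ and $V''=\delta_a$. The local time $L^a$ vanishes until $X^O$ first reaches $[a,\infty)$. If $a$ is respected, all other terms of (3.1) are constant from then on, so $L^a\equiv0$.

Conversely, if $L^a\equiv0$, then $(X^n-a)^-$ is a nonnegative supermartingale, so it stays at $0$ once it is there. Let $n\to\infty$. ∎

**Exit times.** Given a closed set $F$ and $c\in I$, define for $z,y\ge c$
$$\ell(z)=\max\big(\{c\}\cup(F\cap[c,z])\big),\qquad U(y)=\int_c^ym\big((\ell(z),z]\big)\,dz,$$
and put $U=0$ to the left of $c$. The integrand is right-continuous and nonnegative, and it vanishes on $F$. Moreover,
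$$U''=\sum_{(a,a')}\Big[m|_{(a,a')}-m\big((a,a')\big)\,\delta_{a'}\Big],$$
where the sum runs over the components of $(c,\beta)\setminus F$ and the atom is omitted if $a'=\beta$. This measure is locally finite, so $U$ is DC. On $(c,\beta)$ the measure $U''-m$ is carried by $F$.

By Lemma 6(b), (3.1) and (3.2), every strategy that respects all points of $F$ satisfies, for $O=(c,d)$,
$$U(X^O_t)=U(x)+\text{martingale}+t\wedge\tau_O+\int_0^tU'\circ dZ^O . \tag{3.4}$$
The last term is nonnegative, and it vanishes for an $F$-ratchet. Hence
$$\mathbb E\tau_O\le U(d)\,\mathbb P(X^O_{\tau_O}=d)-U(x),\quad\text{with equality for an $F$-ratchet.} \tag{3.5}$$

## 4. Proof of Theorem 1

In Steps 1 and 2 we assume that $I=\mathbb R$, that $F$ is compact, and that $\sigma$ is Lipschitz with $|\sigma|$ bounded above and away from zero.

**Step 1: finite sets and comparison.** Let $P=\{a_1<\dots<a_l\}$. Construct a continuous $P$-ratchet $Y^P$ as follows. Let $t_j$ be its first entry time into $[a_j,\infty)$, with $t_0=0$ and $t_{l+1}=\infty$. The process is uncontrolled on $[t_0,t_1]$, and it is reflected at $a_j$ on $[t_j,t_{j+1}]$.

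Suppose $X$ solves the controlled equation from $x$ up to a stopping time $\theta$ and respects the points of $P$. We claim that
$$Y^P\le X\quad\text{on }[0,\theta]. \tag{4.1}$$
Assume the inequality up to time $t_j\wedge\theta$, and work on $[t_j\wedge\theta,t_{j+1}\wedge\theta]$. If $j=0$, then $Y^P$ is not pushed. If $j\ge1$ and $t_j<\theta$, then $X\ge a_j$ on this interval, while $Y^P$ is pushed only at $a_j$.

In either case the control of $Y^P$ does not act when $\Delta=(Y^P-X)^+$ is positive, and the control of $X$ can only decrease $\Delta$. Thus
$$d\Delta^2\le2\Delta\,\big(\sigma(Y^P)-\sigma(X)\big)\,dW+C\Delta^2dt .$$
Gronwall's lemma gives $\Delta=0$ on this interval, and (4.1) follows by induction.

**Step 2: a monotone limit.** Take increasing finite sets $P_j$ whose union is dense in $F$. Write $Y^{P_j}=x+M^j+Z^j$, where $M^j=\int\sigma(Y^{P_j})dW$. By (4.1), $Y^{P_j}$ increases with $j$.

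The control $Z^j$ grows only while $Y^{P_j}\in F$, so $Z^j_t\le C+\sup_{s\le t}|M^j_s|$. Hence $\mathbb E\sup_{s\le t}|Y_s^{P_j}|$ is bounded in $j$, and $\bar Y=\lim_jY^{P_j}$ is a.s. locally bounded.

By dominated convergence and Doob's inequality, a subsequence of $M^j$ converges a.s., locally uniformly, to $M=\int\sigma(\bar Y)dW$. So $\bar Z=\bar Y-x-M$ is nonnegative and nondecreasing. Put $Z_t=\bar Z_{t+}$ and $Y=x+M+Z$. Then $Y\ge\bar Y$, with equality except at countably many times. Thus $Y$ is a strategy adapted to $W$. Also, in the situation of (4.1),
$$Y\le X\ \text{ on }[0,\theta)\quad\text{if $X$ respects every point of }F. \tag{4.2}$$

*$Y$ respects $F$.* Let $a\in\bigcup_jP_j$ and $t>T_a(Y)$. By (3.3) and right-continuity, $\bar Y_s=Y_s>a$ for some $s<t$. For large $j$ we have $a\in P_j$ and $Y_s^{P_j}>a$. Hence $Y_t\ge Y^{P_j}_t\ge a$. Lemma 6(a) extends this to all $a\in F$.

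*$Y$ acts only on $F$.* Let $\Phi\in C^2$, with $\Phi'\ge0$ compactly supported in $\mathbb R\setminus F$. The identity
$$\Phi(Y_t)=\Phi(x)+\int_0^t(\Phi'\sigma)(Y)\,dW+\tfrac12\int_0^t(\Phi''\sigma^2)(Y)\,ds$$
holds with $Y^{P_j}$ in place of $Y$. It passes to $\bar Y$ at rational times, and then to $Y$ by taking right limits. Comparison with Itô's formula gives $\int\Phi'\circ dZ=0$. Countably many such $\Phi$ exhaust $\mathbb R\setminus F$. So $Y$ is an $F$-ratchet.

**Step 3: uniqueness.** Return to general data. Let $X$ be an $F$-ratchet and let $O=(c,d)$. Let $Y$ be the process of Step 2 for the set $F\cap[c,d]$ and the coefficient $\sigma|_{[c,d]}$, extended by constants. We show that $X^O=Y^O$.

For $y\in(x,d]$, let $\theta_y(X)$ and $\theta_y(Y)$ be the exit times $\tau_{(c,y)}$ of the two processes. If $F$ meets $(c,x]$, neither process can reach $c$. Otherwise both are uncontrolled, and hence equal, until they leave the component of $O\setminus F$ containing $x$. If they leave it at the top, then $X^O$ and $Y^O$ cannot later reach $c$.

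So the event of leaving $(c,y)$ at $c$ is the same for both processes, and $\theta_y(X)=\theta_y(Y)$ on it. Off this event, (4.2) applied to $X^O$ gives $\theta_y(X)\le\theta_y(Y)$. By (3.5) the two times have the same finite mean. They are therefore a.s. equal. Call the common value $\theta_y$, and put $\theta_y=0$ for $y\le x$.

Let $(a,a')$ be a component of $O\setminus F$ with $a'>x$. No jump of either process overlaps $(a,a')$. So on $[\theta_a,\theta_{a'})$, when this interval is nonempty, each process starts at $a\vee x$, is continuous, stays in $[a,a')$, and is pushed only at $a$. Pathwise uniqueness for the reflected equation gives $X=Y$ there.

Since $X$ respects $F$, these countably many intervals contain every $t<\theta_d$ with $X_t\notin F$. The remaining times have Lebesgue measure zero, by Lemma 6(b) and (3.2). By right-continuity, $X=Y$ on $[0,\theta_d)$. The two processes leave $O$ at the same end, so $X^O=Y^O$. Letting $O\uparrow I$ proves uniqueness.

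**Step 4: existence.** Let $Y_n$ be the process associated with $O_n$ in Step 3, and let $\tau_n$ be its exit time from $O_n$. Step 3, applied to the ratchet $Y_{n+1}$, gives $Y_{n+1}^{O_n}=Y_n^{O_n}$.

Put $\zeta=\lim\tau_n$ and $X=Y_n$ on $[0,\tau_n)$. If $\tau_n=\zeta$ for some $n$, then every $Y_j$ with $j>n$ leaves $O_j$ at time $\zeta$ by an upward jump. This is exactly the case of a final jump to $\beta$. So $X$ is a strategy with $X^{O_n}=Y_n^{O_n}$ for all $n$. It is therefore an $F$-ratchet adapted to $W$.

**Step 5: bounds.** Suppose $F\subset(\alpha,\bar a]$ with $\bar a\in I$. Since $\mathcal L\phi=\mathcal L\psi=0$, formulas (3.1) and (3.2) give
$$\mathbb E\big[e^{-\Lambda_{\tau_n}}\phi(X^n_{\tau_n})\big]+\mathbb E\int_0^\infty e^{-\Lambda}|\phi'|\circ dZ^n=\phi(x),$$
$$\mathbb E\big[e^{-\Lambda_{\tau_n}}\psi(X^n_{\tau_n})\big]=\psi(x)+\mathbb E\int_0^\infty e^{-\Lambda}\psi'\circ dZ^n\le\psi(x)+\gamma(\bar a)\phi(x).$$
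Either $F\subset[x,\bar a]$, or $X$ stays above a point of $F$. In both cases the ratchet acts only on a compact subset of $I$, where $|k|\le C|\phi'|$. Thus
$$\mathbb E\int_0^\infty e^{-\Lambda}|k|\circ dZ<\infty,\qquad \sup_n\mathbb E\big[e^{-\Lambda_{\tau_n}}(\phi+\psi)(X^n_{\tau_n})\big]<\infty. \tag{4.3}$$
This proves admissibility.

The ratchet does not depend on $r$, so we may also use (4.3) with $r\equiv1$. If $X^0$ is non-explosive, the corresponding $\phi+\psi$ tends to infinity at both ends of $I$. Hence $\mathbb Ee^{-\tau_n}\to0$ and $\zeta=\infty$. ∎

## 5. The value function

### 5.1 Verification

For DC $V$ and $t\in[0,\infty]$, formulas (3.1), (3.2) and integration by parts give
$$V(x)=\mathbb E\Gamma^n_t+\mathbb E\big[e^{-\Lambda_{t\wedge\tau_n}}V(X^n_t)\big]+\mathbb ED^n_t, \tag{5.1}$$
where
$$D^n_t=\int_0^te^{-\Lambda}(k-V')\circ dZ^n+\tfrac12\int\mu_V(da)\int_0^te^{-\Lambda}\,dL^a .$$
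For an admissible strategy and $T<\infty$, we have $\mathbb E\Gamma^n_T\to\mathbb E\Gamma_T$. This follows from monotone convergence, applied separately to the terms in $h$, $k^+$ and $k^-$.

**Lemma 7.** *Let $V$ be DC.*

(a) *Suppose $V\ge0$ and $\mu_V\ge0$. An admissible strategy that acts only on $\{V'\le k\}$ has $J\le V(x)$. If equality holds, it acts only on $\{V'=k\}$ and respects every point of $\operatorname{supp}\mu_V$.*

(b) *Let $F$ be closed with $\sup F<\beta$. Suppose that $\mu_V$ is carried by $F$, that $V'=k$ on $F$, and that $V/\psi\to0$ at $\beta$. Suppose also that $F$ meets $(\alpha,x]$ or that $V/\phi\to0$ at $\alpha$. Then the $F$-ratchet from $x$ has payoff $V(x)$.*

*Proof.* (a) Here $D^n_t$ is nonnegative and nondecreasing in $n$ and $t$. So (5.1) gives $J\le V(x)-\mathbb ED^n_t$ for all $n$ and $t$. If $J=V(x)$, both parts of $D$ vanish. The first part shows that the strategy acts only on $\{V'=k\}$. By Fubini's theorem and Lemma 6(b), the second shows that $\mu_V$-almost every point is respected. Lemma 6(a) extends this to the support.

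(b) Lemma 6(b) gives $D=0$. Take $t=\infty$ in (5.1). The ratio $V/(\phi+\psi)$ tends to $0$ at $\beta$. Either it also tends to $0$ at $\alpha$, or the process stays above a point of $F$. By (4.3), the middle term of (5.1) tends to $0$, and $\mathbb E\Gamma^n_\infty\to\mathbb E\Gamma_\infty=J$. ∎

For DC $V$, put $u=V-R$ and $N_V=\psi'u-\psi u'$. Direct differentiation gives
$$(u/\psi)'=-N_V\psi^{-2},\qquad dN_V=\psi\,\mu_V,\qquad N_V-Hu=\psi\,(k-V'). \tag{5.2}$$
In particular, $\mu_V\ge0$ if and only if $u/\psi$ is a concave function of $\phi/\psi$.

Conversely, let $N$ be nondecreasing and right-continuous, with $N\psi^{-2}$ integrable near $\beta$. Put
$$V_N(x)=R(x)+\psi(x)\int_x^\beta N\psi^{-2}.$$
This function is DC, and (5.2) holds for it with $N_V=N$. Since $\int_x^\beta\psi^{-2}=\phi(x)/\psi(x)\to\infty$ as $x\downarrow\alpha$, we have
$$V_N/\psi\to0\ \text{ at }\beta,\qquad V_N/\phi\to N(\alpha+)\ \text{ at }\alpha. \tag{5.3}$$

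### 5.2 Proof of Theorem 2

The operator $\mathcal T$ is monotone and commutes with increasing limits. So $w=\lim_n\mathcal T^n0$ is its least fixed point. We have $w(x)=\psi(x)\int_x^\beta N\psi^{-2}$, with $N$ nondecreasing and $[0,\infty]$-valued. If $w$ is finite at one point, then $N$ is finite everywhere, and $w$ is finite and continuous. Otherwise $w\equiv\infty$.

**Upper bound.** Let $w$ be finite. Then $Hw$ is upper semicontinuous, so $N$ is right-continuous. Since $N\ge (Hw)^+$, (5.2) shows that $R+w=V_N$ is a supersolution. Lemma 7(a) gives $v\le R+w$.

**Finite sets.** For $P\subset I$, define $\mathcal T_P$ in the same way as $\mathcal T$, but with the supremum restricted to $y\in P$ and with $\sup\emptyset=0$. Let $w_P=\lim_n\mathcal T_P^n0$. This is a fixed point of $\mathcal T_P$, and it increases with $P$.

Let $P$ be finite. For a constant $C\ge0$ we have $\mathcal T_PC\le\mathcal T_P0+\kappa C$, where $\mathcal T_P0$ is finite and
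$$\kappa(x)=\psi(x)\int_x^\beta\ \sup_{y\in P,\,y\le z}\psi'(y)\ \frac{dz}{\psi(z)^2}\ <\ \psi(x)\int_x^\beta\frac{\psi'}{\psi^2}\ \le\ 1 .$$
The inequality is strict because $\psi'$ is strictly increasing. So for large $C$ we have $\mathcal T_PC\le C$ on $P$. Since $\mathcal T_Pu$ depends only on $u|_P$, it follows that $w_P\le C$ on $P$.

Hence $N_P(z)=\sup_{y\in P,\,y\le z}(Hw_P(y))^+$ is a bounded right-continuous step function that vanishes near $\alpha$, and $R+w_P=V_{N_P}$. Let $P'\subset P$ be its set of jumps. On $P'$ we have $N_P=Hw_P$, and so $V_{N_P}'=k$ by (5.2). By (5.3) and Lemma 7(b), $R+w_P$ is the payoff of the $P'$-ratchet.

**Lower bound.** Choose a countable set $P_\infty$ such that $\{(y,k(y)):y\in P_\infty\}$ is dense in the graph of $k$. Take finite sets $P_j\uparrow P_\infty$ and put $\tilde w=\lim_jw_{P_j}$. Then $R+\tilde w\le v$, and monotone convergence gives $\tilde w=\mathcal T_{P_\infty}\tilde w$. It remains to show that $\tilde w\ge w$.

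As before, either $\tilde w\equiv\infty$, and we are done, or $\tilde w$ is finite and continuous. In the second case, each value $H\tilde w(y)$ with $y<z$ is a limit of values of $H\tilde w$ at points of $P_\infty\cap(\alpha,z)$. So the running suprema of $(H\tilde w)^+$ over $P_\infty$ and over $I$ agree except at countably many $z$. Thus $\tilde w=\mathcal T\tilde w$, and $\tilde w\ge w$ because $w$ is the least fixed point.

This proves both formulas for $v$. Lemma 7(a) shows that a finite $v$ is the least supersolution.

**The sets $A$ and $S$.** By (5.2), $A=\{v'=k\}$ and $\mu_v=dN/\psi$. Let $y\notin A$, and choose $\lambda$ with $Hw(y)<\lambda<N(y)$. By upper semicontinuity, $Hw<\lambda$ on some interval $[y-\delta,y+\delta]$. Then
$$\lambda<N(y+\delta)\le\max\{N(y-\delta),\lambda\}.$$
So $N$ is constant and strictly larger than $Hw$ on this interval. Hence $A$ is closed and $S\subset A$.

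If $k$ is continuous, then so are $Hw$, $N$ and $v'$. ∎

## 6. Proof of Theorem 3

**(a)** By Lemma 7(a) with $V=v$, an optimal strategy acts only on $A$ and respects $S$. For any admissible strategy with these two properties, $D=0$ in (5.1). So $v(x)-J$ equals the left side of (2.2).

**(b)** If $f^*<\infty$, then $R+f^*\phi$ is a supersolution. For any $a\in I$, Lemma 7(b) shows that $R+f(a)\phi$ is the payoff of the $\{a\}$-ratchet on $[a,\beta)$. Hence, in general,
$$v\le R+f^*\phi\ \text{ on }I,\qquad v\ge R+f(a)^+\phi\ \text{ on }[a,\beta). \tag{6.1}$$
Under the hypothesis of (b), this gives $v=R+f^*\phi$ on $[x_0,\beta)$. Therefore $S\subset(\alpha,x_0]$. If $A$ meets $(\alpha,x]$ or $v/\phi\to0$ at $\alpha$, Lemma 7(b) shows that the stated ratchet is optimal.

Suppose neither condition holds. Then $N(\alpha+)>0$ by (5.3), and $A\subset[a,\beta)$ for some $a\in(x,\beta)$. Put $\tilde N=N1_{[a,\beta)}$. Then $V_{\tilde N}=v$ on $[a,\beta)$, while $V_{\tilde N}(x)<v(x)$. An optimal strategy would act only on $A$, where $V'_{\tilde N}=k$. Lemma 7(a) would then give $J\le V_{\tilde N}(x)<v(x)$, a contradiction.

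**(c)** Let $h\le Cr$ on $(\alpha,d]$. For $x\le d$ we have $\int_x^dr\phi\,dm=\phi'(d)-\phi'(x)\le|\phi'(x)|$. By (2.1) and $k\ge0$,
$$f(x)\le\gamma(x)\int_x^\beta\phi h\,dm\le C\psi'(d)+\gamma(d)\int_d^\beta\phi h\,dm .$$
Also, $f$ is locally bounded and $f\le0$ near $\beta$. So (b) applies.

Enlarge $C$ so that $C>v(d)$. Let $V=v\wedge C$ on $(\alpha,d]$ and $V=v$ on $[d,\beta)$. Both $v$ and $C$ are supersolutions on $(\alpha,d)$. So is their minimum, by the concavity criterion following (5.2). Since $V=v$ near $d$, the function $V$ is a supersolution on $I$. Therefore $v\le C$ near $\alpha$, and $v/\phi\to0$. The optimal ratchet from (b) is non-explosive by Theorem 1.

**(d)** The constant $C=\sup h/r$ is a supersolution, so $0\le v\le C$. For the $S$-ratchet, $D=0$ in (5.1) with $V=v$. Hence its expected cost is at most $2C$, and it is admissible. If it is non-explosive, the inner limit in (2.2) is at most $Ce^{-r_0T}$, so it is optimal.

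By Theorem 1, this settles the case $\sup S<\beta$. Now let $\sup S=\beta$, and take $U$ as in Section 3, with $F=S$ and any $c<x$. Condition (2.3) says that $U(\beta-)=\infty$.

Suppose $U(\beta-)=\infty$. By (3.4), $e^{-(t\wedge\tau_O)}(1+U(X^O_t))$ is a supermartingale for the $S$-ratchet. So the probability of leaving $(c,d)$ at $d$ by time $T$ is at most $e^T(1+U(x))/(1+U(d))$, which tends to $0$ as $d\uparrow\beta$.

For $c$ near $\alpha$, the ratchet can reach $c$ only while it is still uncontrolled. So the probability of leaving at $c$ by time $T$ is at most the probability that $X^0$ hits $c$ by time $T$. This tends to $0$ as $c\downarrow\alpha$. Hence the $S$-ratchet is non-explosive.

Suppose instead that $U(\beta-)<\infty$, and let a strategy respect $S$. By (3.5), $\lim_{d\uparrow\beta}\tau_{(c,d)}<\infty$ a.s. Fix $a\in S$ with $a>x$. Since $X^{(c,a)}$ is a bounded submartingale, it exits at $a$ with positive probability. On that event $X$ never reaches $c$, so $\zeta=\lim_d\tau_{(c,d)}<\infty$. By (a), no non-explosive strategy is optimal. ∎

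## 7. Barriers and bands

### Proof of Theorem 4

**(a)** The first assertion follows from (6.1).

Let $V_a=R+f(a)\phi$ on $[a,\beta)$, and extend it to a $C^1$ function by $V_a'=k$ on $(\alpha,a]$. By Lemma 7(b), $V_a$ is the payoff of the barrier strategy at $a$. If $v=V_a$, then (6.1) gives (i). So we may assume (i) in both directions.

On $[a,\beta)$, the function $u=V_a-K$ satisfies
$$u'=(f-f(a))\,|\phi'|\le0,\qquad \mathcal Lu+rq=0 .$$
The $C^1$ function $f$ has a maximum at $a$, so $u'(a)=u''(a+)=0$. Hence $u(a)=q(a)$. Therefore $V_a=K+q(a)$ on $(\alpha,a]$, and
$$\mu_{V_a}=1_{(\alpha,a]}\,(q(a)-q)\,r\,m .$$
If $v=V_a$, then (ii) follows from $\mu_v\ge0$, and (iii) follows from $v\ge0$.

Conversely, assume (ii) and (iii). Then $N_a:=N_{V_a}$ is nondecreasing by (5.2), and $V_a=V_{N_a}$. By (5.3) and (iii), $N_a(\alpha+)\ge0$, so $V_a\ge R\ge0$. Thus $V_a$ is a supersolution, and $v=V_a$.

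**(b)** The function $u=v-K$ is $C^1$, and
$$u'\le0,\qquad A=\{u'=0\},\qquad u''=(u-q)\,r\,m-\mu_v .$$
The measure $\mu_v$ has no atoms. Let $a$ be a reflection level. For $y<a$, and for $z>a$ close to $a$,
$$0>u'(z)=\int_a^z(u-q)\,r\,dm,\qquad 0\le u'(a)-u'(y)\le\int_y^a(u-q)\,r\,dm .$$
By continuity, $u(a)=q(a)$. Hence $u''(a+)=0$.

Suppose $q\le q(a)$ on a right neighbourhood of $a$. There the increasing function $e=u(a)-u$ satisfies $e(a)=0$ and
$$0<e'(z)\le\int_a^ze\,r\,dm\le Ce(z).$$
This contradicts Gronwall's lemma. So, taking the intervals of monotonicity to be closed on the left and open on the right, $a$ lies in one of the $n$ intervals on which $q$ is nondecreasing.

If $a<a'$ are reflection levels, then $q(a)=u(a)>u(a')=q(a')$. So each of these $n$ intervals contains at most one reflection level. ∎

**Corollary 8.** *Make the assumptions of [JJZ] other than Assumptions 4 and 5(c), and put*
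$$G(x)=\int_x^\beta\big(q(y)-q(x)\big)\,r(y)\phi(y)\,m(dy).$$
*If $G(a)=0$, the barrier strategy at $a$ is optimal. If $G$ has no zero, doing nothing is optimal.*

*Proof.* The remaining assumptions give the following facts.

- $K\ge0$, and $q$ is continuous and bounded above.
- For some $x^*\in[\alpha,\beta)$, $q$ is nondecreasing below $x^*$ and strictly decreasing above it.
- $R-K=\mathbb E\int_0^\infty e^{-\Lambda}(rq)(X^0)\,dt$, with absolute convergence [JJZ, Remark 3].

Also $\mathbb E\int_0^\infty e^{-\Lambda}r(X^0)\,dt=1$. Differentiating the Green formula for the integrands $r$ and $rq$ gives
$$\int_\alpha^xr\psi\,dm=\gamma(x)\int_x^\beta r\phi\,dm,\qquad f=B+\gamma G,$$
where $B(x)=\int_\alpha^x(q(x)-q)\,r\psi\,dm$. We have $dB=(\int_\alpha^xr\psi\,dm)\,dq$ and $dG=-(\int_x^\beta r\phi\,dm)\,dq$. Hence $df=G\,d\gamma$. Moreover, $G$ is nonincreasing below $x^*$ and negative from $x^*$ on.

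If $G(a)=0$, then $a<x^*$, the function $f$ is maximal at $a$, and $f(a)=B(a)\ge0$. So (i)–(iii) of Theorem 4 hold.

If $G$ has no zero, then $G<0$ and $f$ is decreasing. Also $f(x)\le\int_\alpha^x(\sup q-q)\,r\psi\,dm$, which tends to $0$ as $x\downarrow\alpha$. So $f^*=0$. ∎

## 8. Proof of Theorem 5

It suffices to find a supersolution $V$ with
$$\{V'=k\}=\operatorname{supp}\mu_V=F,\qquad V/\psi\to0\text{ at }\beta,\qquad V/\phi\to0\text{ at }\alpha .$$
Lemma 7 then shows that $v=V$ and that the $F$-ratchet is optimal. Uniqueness follows from Theorems 3(a) and 1.

**(a)** Let $\nu$ be a probability measure with support $F$, chosen without atoms if $F$ has no isolated points. Put $N(z)=\varepsilon\nu((\alpha,z])$ and $V=V_N$. Since $N$ is upper semicontinuous, (5.2) shows that $V'$ is lower semicontinuous. It is continuous if $\nu$ has no atoms.

Take $k=V'+\operatorname{dist}(\cdot,F)$. The required properties follow from (5.2) and (5.3). If $R'>0$ on $F$, then $V'>0$ on $F$ for small $\varepsilon$, and we may take $k=(V')^++\operatorname{dist}(\cdot,F)$ instead.

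**(b)** Here $\psi=x^2$ and $\phi=1/(3x)$. Choose nonnegative functions $\eta,\rho\in C^\infty(\mathbb R)$ such that $\{\eta=0\}=F$, $\eta(x)=e^{-x}$ for large $x$, and $\{\rho>0\}$ is the interior of $F$. Put
$$V(x)=1+x+\varepsilon\int_x^\infty\eta,\qquad h(x)=1+x+\varepsilon\Big(\int_x^\infty\eta+\tfrac12x^2\eta'(x)-\rho(x)\Big).$$
The bracket and its derivative are bounded on $(0,\infty)$. So $h>0$ and $h'>0$ for small $\varepsilon$. Finally, $V'=1-\varepsilon\eta$ and $\mu_V=\varepsilon\rho\,m$, and both boundary limits hold. ∎
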